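# The inertia bound and the Lovász number do not bound each other

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Gortler showed that a complete bipartite framework has a positive semidefinite stress when its two sides have equal weighted second moments. We use this to compare the two classical spectral bounds on the independence number. There are graphs with Lovász number arbitrarily close to 2 whose optimal inertia bound is arbitrarily large. We compute that bound exactly and find that complex weights can beat real ones. Conversely, there are graphs with inertia bound 2 and arbitrarily large Shannon capacity, which answers a question of Tang, Zhang and Elphick. We also prove that the optimal inertia bound is NP-hard to compute, and that its maximum over $n$-vertex graphs with independence number 2 is $n^{1/2-o(1)}$.

## 1. Introduction

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$. A *weighted adjacency matrix* of a graph $G$ is a Hermitian matrix over $\mathbb F$ that vanishes on the diagonal and on all non-edges. The *inertia bound* $\iota_{\mathbb F}(G)$ is the least number of nonnegative eigenvalues of such a matrix. Write $\alpha$ for the independence number, $\Theta$ for the Shannon capacity and $\vartheta$ for the Lovász number. Then

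$$\alpha(G)\le\iota_{\mathbb C}(G)\le\iota_{\mathbb R}(G)\le\chi(\overline G),\qquad \alpha(G)\le\Theta(G)\le\vartheta(G);$$

see [KW, Lo].

### Previous results

- Sinkovic [Si] found the first graph with $\iota_{\mathbb R}>\alpha$. Kwan and Wigderson [KW] found $n$-vertex graphs with $\iota_{\mathbb C}\ge n/4$ and $\vartheta=O(n^{3/4})$.
- Chen and Zhang [CZ] proved that $\iota_{\mathbb C}$ has order $n/\log n$ for the random graph $G(n,1/2)$, whose Lovász number has order $\sqrt n$.
- In the other direction, Tang, Zhang and Elphick [TZE], improving on Ihringer [Ih], found graphs with $\iota_{\mathbb R}\le k^3+1$ and $\vartheta\ge2^k$.
- They also showed that $\iota_{\mathbb C}$ is not bounded by a function of $\alpha$ or of $\Theta$. The best bounds are $\iota_{\mathbb C}=\Omega(n^{1/3})$ with $\alpha=2$, and $\iota_{\mathbb C}=\Omega(n^{1/4})$ with $\Theta=3$ [CZ].

The examples in the last item rest on a spectral lower bound that never exceeds $\vartheta$. These results therefore leave open whether either of $\iota$ and $\vartheta$ is bounded by some function of the other. The comparison of $\iota$, $\Theta$ and $\vartheta$ is raised in [TZE, §4.1], which asks in particular whether $\Theta$ is bounded by a function of $\iota_{\mathbb C}$.

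### New results

None of these functions exists.

**Theorem 1.** For every integer $m\ge1$ and every $\delta>0$ there is a graph $G$ with $\alpha(G)=2$, $\vartheta(G)\le2+\delta$, and

$$\iota_{\mathbb R}(G)=\min\{r: r(r+1)/2\ge m+2\},\qquad \iota_{\mathbb C}(G)=\lceil\sqrt{m+2}\,\rceil .$$

For $m=2$ the inertia bound is tight with complex weights but not with real weights. As $m\to\infty$, the ratio $\iota_{\mathbb R}/\iota_{\mathbb C}$ tends to $\sqrt2$. I know of no earlier separation of these two parameters.

**Theorem 2.** For every $t$ there is a graph $G$ with $\iota_{\mathbb R}(G)=\iota_{\mathbb C}(G)=2$ and $\vartheta(G)\ge\Theta(G)\ge t$.

No practical method for finding optimal weights is known [KW, ABM]. The next theorem gives a reason.

**Theorem 3.** It is NP-hard to decide whether $\iota_{\mathbb C}(G)\le2$, and to decide whether $\iota_{\mathbb R}(G)\le3$. Over either field, it is NP-hard to decide whether $\iota_{\mathbb F}(G)=\alpha(G)$.

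**Theorem 4.** For fixed $k\ge2$ and all large $n$, there is an $n$-vertex graph $G$ with $\alpha(G)\le k$ and

$$\iota_{\mathbb C}(G)=\Omega\big(n^{1-2/(k+2)}/\log n\big).$$

For $k=2$ this raises the exponent $1/3$ of [CZ] to $1/2$. That exponent is optimal, because triangle-free graphs have chromatic number $O(\sqrt{n/\log n})$, a standard consequence of [AKS]. A gap of $\sqrt{\log n}$ remains.

Section 7 also answers a question of Gross and Sullivant on Gaussian graphical models.

### Method

We show that $\iota_{\mathbb F}(G)$ is the least dimension in which $\overline G$ has a framework that can be unfolded to full dimension. The key idea of Connelly and Gortler [CG, Theorem 4.4] gives an obstruction to unfolding: the images of the two sides of a complete bipartite subgraph under the Veronese map $p\mapsto pp^*$ must have disjoint convex hulls.

The Borsuk–Ulam theorem forces these hulls to meet, which gives Theorem 1. The degrees of the same maps give Theorem 3. For Theorem 2 we build frameworks recursively, keeping new vertices far from old ones in the Veronese image. Theorem 4 is an extension of the method of [CZ].

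## 2. Liftable configurations

Write $w_{\mathbb F}(\Gamma)=\iota_{\mathbb F}(\overline\Gamma)$. Call a configuration $(p_v)_{v\in V(\Gamma)}$ in $\mathbb F^r$ *liftable* if there is a positive definite matrix $X$ over $\mathbb F$ with

$$X_{uv}=p_u^*p_v\quad\text{whenever }u=v\text{ or }uv\in E(\Gamma).$$

Equivalently, some linearly independent vectors $x_v$, called a *lift*, have the same norms as the $p_v$ and the same inner products along edges.

**Lemma 5.** $w_{\mathbb F}(\Gamma)\le r$ if and only if $\Gamma$ has a liftable configuration in $\mathbb F^r$.

*Proof.* Let $P$ be the matrix with columns $p_v$. If $p$ is liftable, then $A=P^*P-X$ is a weighted adjacency matrix of $\overline\Gamma$. It is negative definite on $\ker P$, so it has at most $r$ nonnegative eigenvalues.

Conversely, let $A$ be a weighted adjacency matrix of $\overline\Gamma$ with at most $r$ nonnegative eigenvalues. Write $A=A_+-A_-$ for its positive and negative parts, and let $\Pi$ project onto its nonnegative eigenspaces. Then $A_++\Pi$ is positive semidefinite of rank at most $r$, so it is the Gram matrix of a configuration in $\mathbb F^r$. The matrix $X=A_-+\Pi$ is positive definite and differs from this Gram matrix by $A$. ∎

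**Lemma 6.**

(a) Liftability is preserved by rescaling individual vectors by nonzero scalars, and by applying an invertible linear map to all vectors.

(b) A liftable configuration pulls back to a liftable configuration along any homomorphism $\varphi:\Gamma\to\Gamma'$. Hence $w_{\mathbb F}(\Gamma)\le w_{\mathbb F}(\Gamma')$.

(c) The value of $w_{\mathbb F}$ on a disjoint union is its maximum on the parts.

(d) $w_{\mathbb R}\le2w_{\mathbb C}$.

*Proof.* (a) For rescaling, rescale the lift. Now let $P'=TP$ with $T$ invertible. The matrix $A=P^*P-X$ is negative definite on $\ker P'=\ker P$. By compactness of the unit sphere, $P'^*P'-\tau A$ is positive definite for small $\tau>0$. It agrees with $P'^*P'$ on the diagonal and the edges.

(b) Let $X'$ be the matrix for $\Gamma'$, and choose $\tau>0$ with $X'\succeq\tau I$. Take $X_{uv}=(X'-\tau I)_{\varphi(u)\varphi(v)}+\tau\mathbf 1_{u=v}$.

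(c) Use a block diagonal $X$, together with (b).

(d) Identify $\mathbb C^r$ with $\mathbb R^{2r}$ and replace $X$ by its real part. ∎

The vectors of a liftable configuration are nonzero, so by (a) we may take them to be unit vectors.

Call two probability vectors $\lambda,\mu$ on $V(\Gamma)$ *joined* if every vertex in the support of $\lambda$ is adjacent to every vertex in the support of $\mu$. The next lemma is the Connelly–Gortler argument, written for both fields.

**Lemma 7.** If $p$ is liftable and $\lambda,\mu$ are joined, then

$$\sum_v\lambda_vp_vp_v^*\ne\sum_v\mu_vp_vp_v^* .$$

*Proof.* Let $P$ and $Q$ have columns $\sqrt{\lambda_v}\,p_v$ and $\sqrt{\mu_v}\,p_v$, indexed by the respective supports. These supports are disjoint. Form $\tilde P,\tilde Q$ in the same way from a lift. Then

$$\|\tilde P\|_F=\|P\|_F,\qquad\|\tilde Q\|_F=\|Q\|_F,\qquad\tilde P^*\tilde Q=P^*Q .$$

Suppose $PP^*=QQ^*=M$. Put $W=P^*M^\dagger Q$, where $M^\dagger$ is the pseudoinverse. Then $PW=Q$. Also $W^*W=Q^*M^\dagger Q$ is an orthogonal projection, so $W$ is a contraction. Hence

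$$\|\tilde PW-\tilde Q\|_F^2\le\|P\|_F^2+\|Q\|_F^2-2\operatorname{Re}\operatorname{tr}(W^*P^*Q)=2\operatorname{tr}M-2\operatorname{tr}(Q^*Q)=0 .$$

Thus $\tilde Q=\tilde PW$, contradicting the linear independence of the lift. ∎

The upper bound in the last display is the energy of the positive semidefinite stress $\begin{pmatrix}I&-W\\-W^*&I\end{pmatrix}$ constructed in [CG].

## 3. Proof of Theorem 1

Let $D_{\mathbb R}(r)=r(r+1)/2$ and $D_{\mathbb C}(r)=r^2$. These are the real dimensions of the spaces of $r\times r$ Hermitian matrices.

An *$m$-sphere in $\Gamma$* is a continuous map $\lambda$ from $S^m$ to the probability vectors on $V(\Gamma)$ such that $\lambda(x)$ and $\lambda(-x)$ are joined for every $x$.

**Proposition 8.** If $\Gamma$ contains an $m$-sphere, then $D_{\mathbb F}(w_{\mathbb F}(\Gamma))\ge m+2$.

*Proof.* Take a liftable configuration of unit vectors in $\mathbb F^r$, where $r=w_{\mathbb F}(\Gamma)$, and define

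$$f(x)=\sum_v\big(\lambda_v(x)-\lambda_v(-x)\big)\,p_vp_v^*. \tag{1}$$

This is a continuous odd map into the traceless Hermitian matrices, which form a space of dimension $D_{\mathbb F}(r)-1$. By Lemma 7 it has no zero. The Borsuk–Ulam theorem gives $D_{\mathbb F}(r)-1\ge m+1$. ∎

This parallels the topological bounds for the chromatic number [Ma] and the orthogonality dimension [Ha]. Those bounds are linear in $m$. Here the square-root dependence is exact, as we now show using a finite Borsuk graph.

**The graph.** Fix $\varepsilon>0$ with $2(m+1)5^{m+1}\varepsilon<1$. Let $V$ be a maximal subset of $S^m\subset\mathbb R^{m+1}$ with pairwise distances at least $\varepsilon$. Define a graph $H_m$ on $V$ by

$$uv\in E(H_m)\iff\|u+v\|<2\varepsilon ,$$

and let $G=\overline{H_m}$.

The open balls of radius $\varepsilon/2$ about the neighbours of $u$ are disjoint and lie in the ball of radius $5\varepsilon/2$ about $-u$. So $H_m$ has maximum degree at most $5^{m+1}$.

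**Lower bound on the inertia.** Let $\lambda_v(x)$ be proportional to $\max(0,\varepsilon-\|x-v\|)$. By maximality of $V$, these numbers are not all zero. If $\|u-x\|<\varepsilon$ and $\|v+x\|<\varepsilon$, then $uv$ is an edge. Thus $\lambda$ is an $m$-sphere in $H_m$, and Proposition 8 applies.

**Upper bound on the inertia.** Let $r$ be least with $D_{\mathbb F}(r)\ge m+2$. Then $r\le m+1$. Choose a linear isometry $x\mapsto M_x$ from $\mathbb R^{m+1}$ into the traceless Hermitian $r\times r$ matrices with the Frobenius norm.

For $v\in V$, let $\theta_v$ be the largest eigenvalue of $M_v$ and let $p_v$ be a corresponding unit eigenvector. The absolute values of the eigenvalues of $M_v$ sum to at least 1. Since the trace is zero, they sum to at most $2r\theta_v$. Hence $\theta_v\ge1/(2r)$.

For an edge $uv$,

$$(\theta_u+\theta_v)\,|p_u^*p_v|=|p_u^*M_{u+v}\,p_v|<2\varepsilon,$$

so $|p_u^*p_v|<2r\varepsilon$. Let $X$ have entries 1 on the diagonal, $p_u^*p_v$ on edges, and 0 elsewhere. By the degree bound and the choice of $\varepsilon$, it is strictly diagonally dominant, hence positive definite. So $p$ is liftable and $w_{\mathbb F}(H_m)=r$.

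**The Lovász number.** For each $x\in S^m$, the set $\{v\in V:\langle v,x\rangle\ge\varepsilon\}$ is a clique of $G$. For uniformly random $x$, every vertex belongs to this clique with the same probability $\pi(\varepsilon)$, and $\pi(\varepsilon)\to1/2$ as $\varepsilon\to0$.

The Lovász number is at most the fractional clique cover number [Lo], so $\vartheta(G)\le1/\pi(\varepsilon)$. For small $\varepsilon$ this is less than $\min(2+\delta,3)$. Since $H_m$ has an edge, $\alpha(G)=2$. ∎

## 4. Proof of Theorem 2

Let $Z_N(\Gamma)$ be the following Zykov-type graph. Take $N$ disjoint copies of $\Gamma$. For every choice of one vertex from each copy, add a *new vertex* adjacent to exactly those $N$ vertices.

**Lemma 9.** If $w_{\mathbb R}(\Gamma)\le2$, then $w_{\mathbb R}(Z_N(\Gamma))\le2$ for every $N$.

*Proof.* Take a liftable configuration of $\Gamma$ in $\mathbb R^2$. By Lemma 6(a), we may rotate it so that all first coordinates are nonzero, rescale its vectors, and then shrink the second coordinate. This gives a liftable configuration $p_v=(1,b_v)$ with $Nb_v^2<1$ for every $v$.

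Use this configuration on every copy, and put every new vertex at $(0,1)$. Lift the $N$ copies into mutually orthogonal spaces, and call the lifted vectors $x_v$. Note that $\|x_v\|\ge1$. For a new vertex with neighbours $v_1,\dots,v_N$, put

$$y=\sum_{i=1}^N b_{v_i}\frac{x_{v_i}}{\|x_{v_i}\|^2}.$$

The $x_{v_i}$ are mutually orthogonal. Hence $\langle y,x_{v_i}\rangle=b_{v_i}$, which is the required inner product, and $\|y\|<1$.

Complete $y$ to a unit vector using a fresh orthogonal direction, a different one for each new vertex. All the resulting vectors are linearly independent, so they form a lift. ∎

Put $c(\Gamma)=\Theta(\overline\Gamma)$. Call a set of words in $V(\Gamma)^k$ a *code* if any two of them are adjacent in $\Gamma$ in at least one coordinate. If $M_k$ is the largest size of a code, then

$$c(\Gamma)=\sup_kM_k^{1/k}=\lim_kM_k^{1/k}.$$

The next two lemmas recast the recursion in OpenAI's superexponential lower bound for multicolour triangle Ramsey numbers [OA]; see also [St]. The first is the hat-guessing strategy of [BHKL]. The new point is that the recursion can be carried out inside the graphs $Z_N(\Gamma)$, where Lemma 9 keeps the inertia bound at 2.

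**Lemma 10.** For every nonempty finite set $V$ there are an integer $s$ and maps $f,g:V^s\to V^s$ with the following property. For all $x,y\in V^s$, some index $j$ has $x_j=f(y)_j$ or $y_j=g(x)_j$.

*Proof.* Let $\ell=|V|$, and list all maps $V^\ell\to V$ as $h_1,\dots,h_s$. Then $s\ge\ell$. Define $g(x)_j=h_j(x_1,\dots,x_\ell)$.

Given $y$, let $R_y=\{\xi\in V^\ell:h_j(\xi)\ne y_j\text{ for all }j\}$. If $|R_y|\ge\ell$, some $h_j$ maps $R_y$ onto $V$, which contradicts the definition of $R_y$. So $R_y=\{\xi^1,\dots,\xi^t\}$ with $t<\ell$. Set $f(y)_j=\xi^j_j$ for $j\le t$, and choose the other coordinates arbitrarily.

If $y_j\ne g(x)_j$ for all $j$, then $(x_1,\dots,x_\ell)=\xi^j$ for some $j$. For this $j$ we have $x_j=f(y)_j$. ∎

**Lemma 11.** For every nonempty graph $\Gamma$ there is an $N$ with $c(Z_N(\Gamma))\ge c(\Gamma)+\tfrac12$.

*Proof.* Let $V=V(\Gamma)$ and $c=c(\Gamma)$, and take $s,f,g$ from Lemma 10. Let $k\to\infty$ and put $a=\lfloor ck/(c+1)\rfloor$. Choose a code $C\subseteq V^a$ of size $c^ae^{-o(k)}$.

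Greedily choose a family $\mathcal P$ of $a$-subsets of $[k]$ such that $|P\setminus Q|\ge s$ for all distinct members $P,Q$. Each choice excludes at most $sk^{2s}$ sets. With $N=|\mathcal P|$, Stirling's formula gives

$$N|C|\ge\binom ka c^ae^{-o(k)}=(c+1)^ke^{-o(k)}. \tag{2}$$

Order $\mathcal P$ linearly, and use it to index the copies of $\Gamma$ in $Z_N(\Gamma)$. For each $P$ let $C_P\subseteq V^P$ be a copy of $C$. For distinct $P,Q$, fix a list $I(P,Q)$ of $s$ distinct elements of $P\setminus Q$.

For $x\in C_P$, define a word $W(P,x)$ of length $k$ over $V(Z_N(\Gamma))$.

- If $i\in P$, its $i$th letter is the vertex $x_i$ in copy $P$.
- If $i\notin P$, its $i$th letter is a new vertex, specified by its neighbour in each copy $Q$. If $Q\neq P$ and $i$ is the $j$th element of $I(Q,P)$, this neighbour is $g(x|_{I(P,Q)})_j$ when $P<Q$, and $f(x|_{I(P,Q)})_j$ when $P>Q$. In all other cases the neighbour is arbitrary.

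Two words with the same $P$ are adjacent in some coordinate, because $C$ is a code.

Now let $P<Q$, $x\in C_P$ and $y\in C_Q$. Apply Lemma 10 to $x'=x|_{I(P,Q)}$ and $y'=y|_{I(Q,P)}$. If $x'_j=f(y')_j$, the two words are adjacent at the $j$th element of $I(P,Q)$. If $y'_j=g(x')_j$, they are adjacent at the $j$th element of $I(Q,P)$.

The words therefore form a code of size $N|C|$. By (2), its $k$th root exceeds $c+\frac12$ for a sufficiently large $k$. ∎

Start with $K_2$ and apply Lemma 11 repeatedly. This gives graphs $\Gamma$ with $c(\Gamma)$ arbitrarily large. Each has an edge, so Lemma 9 gives $2\le w_{\mathbb C}(\Gamma)\le w_{\mathbb R}(\Gamma)\le2$. Their complements prove Theorem 2. ∎

## 5. Proof of Theorem 3

The reduction follows the topological approach to constraint satisfaction in [KOWZ], with Lemma 7 supplying the maps.

Take $(\mathbb F,r,m)=(\mathbb C,2,2)$ or $(\mathbb R,3,4)$. In both cases $m$ is even and $D_{\mathbb F}(r)=m+2$. Fix the graph $H=H_m$ and its $m$-sphere $\lambda$ from Section 3, so $w_{\mathbb F}(H)=r$. Let $H^j$ be the graph on $V(H)^j$ in which two tuples are adjacent when they are adjacent in every coordinate.

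**Each liftable configuration selects a coordinate.** For $x=(x_1,\dots,x_j)\in(S^m)^j$, let $\lambda(x)$ be the product of the probability vectors $\lambda(x_i)$. Then $\lambda(x)$ and $\lambda(-x)$ are joined in $H^j$.

Given a liftable configuration of unit vectors for $H^j$ in $\mathbb F^r$, formula (1) defines a nowhere zero map into a space of dimension $m+1$. Normalizing it gives a map

$$F:(S^m)^j\to S^m .$$

Let $\omega$ generate the top integral cohomology of $S^m$, and let $\omega_i$ be its pullback from the $i$th factor. Write $F^*\omega=\sum_ic_i\omega_i$. Since $m$ is even,

$$0=F^*(\omega^2)=2\sum_{i<l}c_ic_l\,\omega_i\omega_l .$$

The products $\omega_i\omega_l$ are linearly independent, so at most one $c_i$ is nonzero.

The restriction of $F$ to the diagonal is an odd self-map of $S^m$ of degree $\sum_ic_i$. By Borsuk's theorem this degree is odd. Hence exactly one $c_i$ is nonzero.

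**The reduction.** We reduce from positive 1-in-3-SAT, which is NP-complete [Sc]. Each clause consists of three distinct variables, and exactly one variable in each clause must be true.

For $j=1,2,3$, let $e_j:H^2\to H^3$ send $(a,b)$ to the triple with $b$ in position $j$ and $a$ in the other two positions. Take a copy of $H^2$ for each variable and a copy of $H^3$ for each clause. If $z$ is the $j$th variable of a clause, identify each $(a,b)$ in the copy for $z$ with $e_j(a,b)$ in the copy for that clause. Call the resulting graph $\Gamma$. Its size is linear in the size of the instance.

A constant tuple is identified only with constant tuples having the same entry. A nonconstant triple lies in the image of at most one $e_j$. Hence no two vertices of one copy are identified, and $\Gamma$ has no loops.

*Suppose the instance is satisfiable.* On the copy for a variable, map $(a,b)$ to $b$ if the variable is true and to $a$ otherwise. On the copy for a clause, project onto the position of its true variable. These maps respect the identifications and give a homomorphism $\Gamma\to H$. By Lemma 6(b), $w_{\mathbb F}(\Gamma)\le r$.

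*Suppose $w_{\mathbb F}(\Gamma)\le r$.* A liftable configuration of unit vectors for $\Gamma$ gives a map $F$ for each copy. Declare a variable true if the second coefficient of its map is nonzero.

Consider a clause with map $F$ and coefficients $(c_1,c_2,c_3)$. Let $F_z$ be the map of its $j$th variable. Define $E_j:(S^m)^2\to(S^m)^3$ by the same rule as $e_j$.

The pushforward of $\lambda(x)$ under $e_j$ has support contained in that of $\lambda(E_jx)$. Interpolating linearly between these two probability vectors therefore keeps the vectors at $x$ and $-x$ joined. By Lemma 7, this gives a homotopy from $F_z$ to $F\circ E_j$.

It follows that the second coefficient of $F_z$ is $c_j$. Exactly one $c_j$ is nonzero, so exactly one variable of the clause is true.

Thus deciding whether $w_{\mathbb F}(\Gamma)\le r$ is NP-hard.

**Tightness.** First test in polynomial time whether $\Gamma$ contains $K_{r+1}$. If it does, then $w_{\mathbb F}(\Gamma)>r$. Otherwise let $G$ be the complement of $\Gamma\sqcup K_r$. Then $\alpha(G)=r$, and by Lemma 6(c), $\iota_{\mathbb F}(G)=\alpha(G)$ exactly when $w_{\mathbb F}(\Gamma)\le r$. ∎

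## 6. Proof of Theorem 4

The normalization and the log-determinant compression below follow Chen and Zhang [CZ]; the potential goes back to Christiano [Ch]. We combine them with Spencer's use of the local lemma for Ramsey graphs [Sp].

Set

$$q=\tfrac14n^{-2/(k+2)},\qquad L=\lceil8q^{-1}\log n\rceil .$$

By Lemma 6(d), it suffices to find a $K_{k+1}$-free graph $\Gamma$ on $[n]$ with $w_{\mathbb R}(\Gamma)=\Omega(n/L)$.

**Step 1: a fixed family of test sets.** For $u<v$ in $[n]$, put $a_{uv}=e_u+e_{n+v}\in\mathbb R^{2n}$, where the $e_i$ are the standard basis vectors. For a positive definite matrix $K$, put $\sigma_{uv}(K)=a_{uv}^TK^{-1}a_{uv}$. A *move* replaces $K$ by

$$K+\eta\,\frac{a_{uv}a_{uv}^T}{\sigma_{uv}(K)},\qquad\text{where }0<|\eta|\le\tfrac12\text{ and }n\eta\in\mathbb Z .$$

A move preserves positive definiteness and multiplies the determinant by $1+\eta$. At most $n^{3j}$ matrices can be reached from $I$ in $j$ moves.

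Let $\beta_{uv}(K)$ be the point of $[-1,1]$ nearest to $(\sigma_{uv}(K)-4)/2$. For each $j\ge0$ with $(j+1)L\le\binom n2$, and each $K$ reached in $j$ moves, choose $(j+1)L$ pairs with the largest values of $|\beta_{uv}(K)|$. Call this set of pairs a *test set*.

**Step 2: a $K_{k+1}$-free graph with an edge in every test set.** We use the local lemma in the following form. Suppose each bad event has a weight in $[0,1)$, and its probability is at most its weight times $\prod(1-\text{weight})$, taken over the events on which it depends. Then with positive probability no bad event occurs.

Work in $G(n,q)$, and let $h=\binom{k+1}2$. There are two kinds of bad event.

- A given $(k+1)$-set is a clique. This has probability $q^h$; give it weight $2q^h$.
- A given test set $T$ contains no edge. This has probability at most $e^{-q|T|}$; give it weight $e^{-q|T|/2}$.

The weights of the second kind sum to at most $\sum_{j\ge0}n^{3j}n^{-4(j+1)}=o(1)$. Together they contribute a factor $1-o(1)$ to any product.

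Each pair lies in at most $n^{k-1}$ of the $(k+1)$-sets, and $n^{k-1}q^{h-1}=4^{1-h}\le1/16$. The clique events involving a given pair therefore contribute a factor of at least

$$(1-2q^h)^{n^{k-1}}\ge e^{-4q^hn^{k-1}}\ge e^{-q/4}.$$

It suffices to check that

$$q^h\le2q^he^{-hq/4}(1-o(1)),\qquad e^{-q|T|}\le e^{-3q|T|/4}(1-o(1)).$$

Both hold for large $n$, since $q\to0$ and $q|T|\ge8\log n$. Fix a graph $\Gamma$ for which no bad event occurs.

**Step 3: normalization.** Let $A$ be a real weighted adjacency matrix of $\overline\Gamma$ with $r$ nonnegative eigenvalues. For small $\tau>0$, the matrix $C=A+\tau I$ has exactly $r$ positive eigenvalues. Minimize

$$\operatorname{tr}\big((DCD)_+\big)-\log\det D$$

over positive diagonal matrices $D$. The minimum exists because the first term is at least $\tau\operatorname{tr}D^2$. Let $B=DCD$ at a minimizer.

For every positive diagonal $E$ we have $\operatorname{tr}((EBE)_+)\le\operatorname{tr}(EB_+E)$, with equality at $E=I$. So $E=I$ minimizes $\operatorname{tr}(EB_+E)-\log\det E$. Differentiating gives $(B_+)_{vv}=1/2$ for all $v$. Since $B_{vv}>0$, also $(B_-)_{vv}<1/2$.

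The matrix $B$ vanishes on the edges of $\Gamma$. Since $B_+$ has rank $r$ and trace $n/2$,

$$\|B\|_F^2\ge\frac{n^2}{4r}. \tag{3}$$

**Step 4: compression.** With $|B|=B_++B_-$, the matrix $\begin{pmatrix}|B|&B\\B&|B|\end{pmatrix}$ is positive semidefinite with diagonal entries at most 1. In particular, $|B_{uv}|\le1$. Raise all its diagonal entries to 2, and call the result $\Sigma$. Then $\Sigma\succeq I$, and

$$s_{uv}:=a_{uv}^T\Sigma a_{uv}=4+2B_{uv}\in[2,6].$$

The potential $\Psi(K)=\operatorname{tr}(K\Sigma)-\log\det(K\Sigma)-2n$ is nonnegative, and $\Psi(I)\le2n$. A move changes it by

$$\eta\frac{s_{uv}}{\sigma_{uv}}-\log(1+\eta)\le\eta\Big(\frac{s_{uv}}{\sigma_{uv}}-1\Big)+\eta^2 .$$

Start from $K_0=I$. Given $K_j$, set

$$\rho_j=\min\Big(1,\ \max_{u<v}\Big|\frac{s_{uv}}{\sigma_{uv}(K_j)}-1\Big|\Big).$$

Stop if $\rho_j<2/n$. Otherwise move at a maximizing pair, taking $|\eta|=\lfloor n\rho_j/2\rfloor/n\in[\rho_j/4,\rho_j/2]$ with sign opposite to that of $s_{uv}/\sigma_{uv}-1$. The potential drops by at least $\rho_j^2/16$. So the process stops at some time $J$, and

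$$\sum_{j<J}\rho_j^2\le32n .$$

For all $j\le J$ and $u<v$ we have

$$|\beta_{uv}(K_j)-B_{uv}|\le6\rho_j. \tag{4}$$

If $\rho_j>1/2$, this holds because both numbers lie in $[-1,1]$. Otherwise $\sigma_{uv}\le2s_{uv}\le12$, so $|s_{uv}-\sigma_{uv}|\le12\rho_j$, which gives (4).

List the numbers $|B_{uv}|$, $u<v$, as $b_1\ge b_2\ge\cdots$. Suppose $j\le J$ and $(j+1)L\le\binom n2$. The test set of $K_j$ contains an edge of $\Gamma$, where $B$ vanishes. By (4), the $(j+1)L$-th largest value of $|\beta_{uv}(K_j)|$ is at most $6\rho_j$. Applying (4) again gives $b_{(j+1)L}\le12\rho_j$.

Summing in blocks of length $L$,

$$\sum_ib_i^2\le L+144L\sum_{j<J}\rho_j^2+\binom n2\Big(\frac{24}n\Big)^2=O(nL).$$

The diagonal of $B$ contributes at most $n$, so $\|B\|_F^2=O(nL)$. By (3), $r=\Omega(n/L)$. ∎

## 7. Gaussian graphical models

The *weak maximum likelihood threshold* $\operatorname{wmlt}(\Gamma)$ is the least number of samples for which the maximum likelihood estimate in the centred Gaussian graphical model on $\Gamma$ exists with positive probability [GS]. Its connection with stresses was developed in [BDG].

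A graph with $\operatorname{wmlt}=2$ satisfies *Buhl's cycle condition*: it has an acyclic orientation in which no cycle consists of a directed path together with the edge joining its ends. Gross and Sullivant [GS] left the converse open.

**Corollary 12.** For every graph, $\operatorname{wmlt}(\Gamma)=\iota_{\mathbb R}(\overline\Gamma)$. Deciding whether $\operatorname{wmlt}(\Gamma)\le3$ is NP-hard. Graphs satisfying Buhl's cycle condition can have arbitrarily large $\operatorname{wmlt}$.

*Proof.* Let $p_v\in\mathbb R^r$ list the $r$ observations of variable $v$. By Dempster's criterion (see [GS]), the estimate exists exactly when the sample covariance matrix agrees on the diagonal and the edges with a positive definite matrix. This says that $p$ is liftable. Liftability is an open condition, so Lemma 5 gives the identity, and Theorem 3 gives the hardness.

For arbitrarily large fixed $d$, there are $d$-regular graphs $\Gamma$ of arbitrarily large girth in which all eigenvalues but the largest have absolute value at most $\lambda=2\sqrt{d-1}$ [LPS]. Choose one with girth greater than $d+1$. Colour it properly with $d+1$ colours, and orient each edge towards the larger colour. Directed paths have at most $d+1$ vertices, so Buhl's condition holds.

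On the other hand, [CZ, Theorem 4.1] states that a non-complete $d$-regular graph with this eigenvalue bound satisfies $\iota_{\mathbb C}(\overline\Gamma)\ge(d+\lambda)/(2\lambda)$. Hence $\operatorname{wmlt}(\Gamma)\ge\sqrt d/4$. ∎
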